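# All-order runaway and an exact strong-coupling fixed point for chemotactic colonies with logistic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colonies of dividing cells that attract each other chemically have a critical point at which aggregation balances growth. A one-loop renormalization group (RG) analysis found no stable fixed point near the upper critical dimension $d_c=6$, and left open whether one appears at higher order or at strong coupling. We address both alternatives. First, we find a combination of couplings that increases along the RG flow, and deduce that, at every loop order, all trajectories with nonzero growth coupling leave the perturbative region. Second, we construct a strong-coupling fixed point exactly in $d=1$. At one ratio of growth to chemotaxis, the stationary state is Gaussian for any interaction strength, and we prove that the rescaled dynamics converges to an explicit ergodic flow. Its exponents are $\chi=1/2$, $z=-1/2$ and $\tilde\chi=-3/2$, and its universal stretching rate is $\sqrt{\pi/8}$.

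## I. Introduction

Living matter builds structures far larger than its constituents, often by chemical signaling. In *chemotaxis*, cells drift along the gradient of a substance that they may secrete themselves [1]. When the cells also divide and die, aggregation competes with the tendency of growth to restore a uniform density. The two effects balance at a critical point.

Gelimson and Golestanian [2] studied this point with the dynamic RG and reported a stable fixed point. Mahdisoltani *et al.* [3] identified a second, polarity-induced chemotactic coupling and obtained exact exponents for a conserved number of cells. Ben Alì Zinati *et al.* [4] showed that growth generates this coupling, and that the complete one-loop flow has no stable fixed point near $d_c=6$. They asked whether a fixed point appears at higher order, or whether the runaway signals a strong-coupling fixed point, as a relation with the Kardar–Parisi–Zhang (KPZ) equation suggests. They also left open whether the fixed points obtained by extrapolating to low dimensions are genuine. Later work found fixed points at the extinction threshold [5], which is described by a different field theory. For dense colonies, the one-loop result is to our knowledge still the best available (see the review [6]).

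In the present work we exclude a perturbative fixed point with growth at every loop order. We then prove that a strong-coupling fixed point with growth exists in $d=1$, and give its dynamics in closed form.

The one-dimensional analysis uses several known ideas. Without noise, the model is the generalized Proudman–Johnson equation [7], whose inviscid form was integrated by Sarria and Saxton [8]. The argument for a Gaussian stationary state follows those for the KPZ and two-dimensional fluid equations [9,10]. The joint limit of small viscosity and noise is of the type studied by Kuksin [11]. What we add is the invariant measure of this model, the convergence of the noisy dynamics, and the ergodicity and scaling properties of the limit.

## II. Stochastic chemotactic model with growth

We use the Langevin equation of Ref. [4] for the density fluctuation $\rho$ and the chemical field $\phi$,

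$$
(\tau\partial_t-D\nabla^2+\sigma)\rho=-\lambda\rho^2-\mu_1\nabla\!\cdot\!(\rho\nabla\phi)-\mu_2\nabla^2(\nabla\phi)^2+\zeta,\qquad -\nabla^2\phi=\rho. \tag{1}
$$

Here $\lambda$ is the growth coupling, $\mu_1$ the Keller–Segel coupling and $\mu_2$ the polarity-induced coupling. The noise is Gaussian, with correlations $2\mathcal D_0\,\delta^d(\mathbf r-\mathbf r')\delta(t-t')$. As in Ref. [4], its conserving part is dropped. The Poisson equation requires $\rho$ to have zero spatial mean, so the uniform part of the right-hand side is subtracted. For a colony of carrying capacity $C_0$, the bare control parameter is $\sigma=(\lambda-\mu_1)C_0$.

With $g\equiv\mu_1-2\mu_2$, the nonlinear terms can be regrouped as

$$
\lambda\rho^2+\mu_1\nabla\!\cdot\!(\rho\nabla\phi)+\mu_2\nabla^2(\nabla\phi)^2
=g\,\nabla\phi\cdot\nabla\rho+(\lambda-\mu_1)\rho^2+2\mu_2(\partial_i\partial_j\phi)^2 . \tag{2}
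$$

Two planes in the space of couplings are preserved by renormalization at every order.

- If $\lambda=0$, the nonlinearity is a divergence. Every vertex vanishes with its outgoing momentum, so $\lambda$ cannot be generated.
- If $g=0$, the equation involves only second derivatives of $\phi$. It is then invariant under adding a linear function to $\phi$, with no accompanying boost. This forbids the term $\nabla\phi\cdot\nabla\rho$.

## III. Renormalization group analysis

### A. Perturbative expansion

Let $\varepsilon=6-d\ge0$. In this section the couplings $\mathbf v=(\lambda,\mu_1,\mu_2)$ denote the dimensionless ones of Ref. [4]. We consider the critical flow in minimal subtraction, truncated at an arbitrary number of loops. An $n$-loop term has degree $2n+1$ in $\mathbf v$ and does not depend on $\varepsilon$.

Because the two planes are invariant, the flow functions of $\lambda$ and $g$ are divisible by $\lambda$ and $g$. Using the scheme-independent one-loop coefficients of Ref. [4], we have

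$$
\begin{aligned}
\partial_\ell\lambda&=\lambda\left[\tfrac\varepsilon2+Q_\lambda+O(|\mathbf v|^4)\right],\\
\partial_\ell g&=g\left[\tfrac\varepsilon2+Q_g+O(|\mathbf v|^4)\right],\\
\partial_\ell\mu_2&=\mu_2\left[\tfrac\varepsilon2+Q_g+\tfrac56\mu_1\lambda-\lambda^2\right]-\tfrac1{48}\lambda(g^2-16\mu_2^2)+O(|\mathbf v|^5),
\end{aligned}\tag{3}
$$

where $\ell$ is the logarithm of the length scale and

$$
\begin{aligned}
Q_\lambda&=3\lambda^2-\tfrac{527}{96}\mu_1\lambda-\tfrac{223}{48}\mu_2\lambda+\tfrac{95}{32}\mu_1^2+\tfrac{65}{16}\mu_1\mu_2+\tfrac5{12}\mu_2^2,\\
Q_g&=-\tfrac{31}{96}\mu_1\lambda-\tfrac{53}{16}\mu_2\lambda+\tfrac{25}{32}\mu_1^2+\tfrac{45}{16}\mu_1\mu_2 .
\end{aligned}\tag{4}
$$

The absence of a stable one-loop fixed point does not by itself settle the higher orders. The cubic terms in Eq. (3) vanish identically on the two lines $\lambda=0$, $\mu_1(5\mu_1+18\mu_2)=0$. Near them, two-loop terms could produce fixed points with $|\mathbf v|\sim\varepsilon^{1/4}$, as in the random Ising model [12]. Limit cycles are also possible *a priori*.

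### B. Fixed points

**Result 1.** *For each loop order there is a radius $r>0$, independent of $\varepsilon\ge0$, such that every real trajectory starting in $|\mathbf v|\le r$ with $\lambda\ne0$ leaves this ball at a finite $\ell$.*

Thus the ball contains no fixed point or limit cycle with $\lambda\neq0$, and no stable fixed point at all. This covers fixed points of any fractional order in $\varepsilon$, as well as the case $d=6$.

To prove it, consider $\lambda^6/|g|^5$. For $\lambda g\neq0$, Eq. (3) gives

$$
\partial_\ell\ln\frac{\lambda^6}{|g|^5}=\frac\varepsilon2+W+O(|\mathbf v|^4),\qquad W=6Q_\lambda-5Q_g . \tag{5}
$$

Completing the square in $\mu_2$,

$$
W=\tfrac52\left(\mu_2+\tfrac{33}{16}\mu_1-\tfrac{181}{80}\lambda\right)^2+\tfrac{1675}{512}\mu_1^2-\tfrac{6137}{768}\mu_1\lambda+\tfrac{13319}{2560}\lambda^2 . \tag{6}
$$

The last three terms are at least $3.25\mu_1^2-8|\mu_1\lambda|+5.2\lambda^2$. Since $8^2<4\times3.25\times5.2$, the form $W$ is positive definite. The form $Q_\lambda$ is positive definite on the plane $g=0$:

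$$
Q_\lambda\big|_{g=0}=3\left(\lambda-\tfrac{125}{48}\mu_2\right)^2+\tfrac{55}{768}\mu_2^2 . \tag{7}
$$

We can therefore choose $r,c,\eta>0$ so that two bounds hold in the ball:

- the right-hand side of Eq. (5) is at least $c|\mathbf v|^2$;
- in the cone $|g|\le\eta|\mathbf v|$, we have $\partial_\ell\ln|\lambda|\ge c|\mathbf v|^2$.

Suppose that a trajectory with $\lambda\ne0$ stays in the ball forever. From $\partial_\ell|\mathbf v|^2\ge-C|\mathbf v|^4$ it follows that $|\mathbf v|^2$ decays no faster than $1/\ell$, so $\int|\mathbf v|^2d\ell=\infty$. If $g\neq0$, the first bound gives $\lambda^6/|g|^5\to\infty$. Since $\lambda$ is bounded, $g/\lambda\to0$. Hence, whether or not $g$ vanishes, the trajectory eventually remains in the cone. The second bound then gives $|\lambda|\to\infty$, a contradiction. ∎

### C. Direction of the runaway

At one loop we can also find where the trajectories go. For $w=(\tfrac56\mu_1-\lambda)/g$ and $p=-4\mu_2/g$, Eq. (3) becomes

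$$
\partial_\ell w=-\lambda g\;w\left(3w+\tfrac16\right),\qquad
\partial_\ell p=\lambda g\left[wp+\tfrac1{12}(1-p^2)\right]. \tag{8}
$$

A colony with no microscopic polarity, at its bare critical point, has $\mu_2=0$ and $\lambda=\mu_1$. It starts from $w=-1/6$, $p=0$. Then $w$ decreases, $p$ remains in $[0,1]$, and $\lambda/g=\frac56-\frac5{12}p-w\ge\frac7{12}$.

If $w$ stayed bounded, Eq. (8) would make $\int\lambda g\,d\ell$ finite, and with it $\int|\mathbf v|^2d\ell$. But the latter diverges both when the flow blows up at finite $\ell$ and when it exists for all $\ell$. Therefore $w\to-\infty$ and $\mu_{1,2}/\lambda\to0$.

The one-loop trajectory thus turns toward the growth axis, which carries the Yang–Lee theory with a real coupling. It does not approach the KPZ axis $\lambda=\mu_1=0$.

## IV. Strong-coupling fixed point in one dimension

### A. Rescaled dynamics

We return to the bare couplings and take a ring of length $L$, with $g\ne0$. In $d=1$ the two chemotactic terms combine into $g\,\partial_x(\rho\,\partial_x\phi)$. We measure length in units of $L$, density in units of $\mathrm{sgn}(g)\rho_L$, and time in units of $t_L$, where

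$$
\rho_L=\sqrt{\frac{\mathcal D_0L}{D\tau}},\qquad t_L=\frac{\tau}{|g|\rho_L}. \tag{9}
$$

Equation (1) becomes

$$
\partial_t\rho+u\rho_x=-q\rho^2+(1+q)\!\int\!\rho^2-s\rho+\nu\rho_{xx}+\sqrt{2\nu}\,\xi,\qquad u_x=-\rho,\quad \int\! u=0 . \tag{10}
$$

Integrals run over the unit ring, and $\xi$ is space-time white noise with its uniform mode removed. The product $u\rho_x$ means $(u\rho)_x+\rho^2$, so the equation makes sense for continuous $\rho$ without a cutoff. The parameters are

$$
q=\frac\lambda g-1,\qquad s=\frac{\sigma}{|g|\rho_L},\qquad \nu^{-2}=\frac{g^2\mathcal D_0L^5}{D^3\tau}.
$$

Note that $\nu^{-2}$ is the squared dimensionless coupling at scale $L$. The limit $L\to\infty$ is a limit of infinite coupling.

Let $\mathsf P$ be the Gaussian measure

$$
\mathsf P[\rho]\propto\exp\left(-\tfrac12\int\rho_x^2\right),\qquad \langle|\rho_k|^2\rangle=k^{-2},\quad k\in2\pi\mathbb Z\setminus\{0\}. \tag{11}
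$$

It is the law of a Brownian bridge minus its spatial mean.

We also introduce the inviscid dynamics in Lagrangian form,

$$
\dot R=-qR^2-sR+(1+q)\!\int\! R^2J\,d\alpha,\qquad \dot J=-RJ, \tag{12}
$$

with $R(0,\alpha)=\rho_0(\alpha)$ and $J(0,\alpha)=1$. This is a polynomial differential equation in a space of continuous functions, so it has a unique solution up to some lifetime. It preserves the pair of conditions $\int J=1$ and $\int RJ=0$. The profile is recovered from $\rho(t,X(t,\alpha))=R(t,\alpha)$, where $\partial_\alpha X=J$, $X(0,\alpha)=\alpha$ and $\int J\dot X\,d\alpha=0$.

**Result 2.**

1. *Fix any $q$ and any continuous $\rho_0$ of zero mean, and let $\nu\to0$ and $s\to s_0$. The solution of Eq. (10) converges in probability to that of Eq. (12) with $s=s_0$. The convergence is uniform in $x$ and $t\in[0,T]$, for every $T$ below the lifetime of the limit.*
2. *If $\sigma=0$ and $\lambda=\frac54g$, then $\mathsf P$ is stationary for Eq. (10) at every $\nu>0$.*
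3. *For these couplings, the limit is given by Eq. (14) below and exists for all $t>0$ for almost every $\rho_0$. It preserves $\mathsf P$ and is ergodic on translation-invariant observables.*

Part 1 is proved in Appendix A. The other two parts are derived next, with details in Appendices B and C. In terms of the bare relation $\sigma=(\lambda-\mu_1)C_0$, the solvable point is $\lambda=\mu_1=10\mu_2$.

### B. Stationary state

Set $s=0$, and write the nonlinear drift as $B(\rho)=-(u\rho)_x-(1+q)(\rho^2-\int\rho^2)$. Under this drift, a smooth gradient $\omega=\rho_x$ obeys $\partial_t\omega+u\omega_x+(1-2q)u_x\omega=0$. Hence

$$
\int\rho_x\,\partial_xB(\rho)=\left(2q-\tfrac12\right)\int u_x\,\omega^2 , \tag{13}
$$

which vanishes at $q=1/4$.

Now truncate Eq. (10) to $0<|k|\le N$. The truncated drift still conserves $\int\rho_x^2$. It also preserves phase-space volume, because $B_k$ could depend on $\rho_k$ only through the absent uniform mode. It therefore annihilates the truncated Gaussian density in the Fokker–Planck equation. The linear part, an Ornstein–Uhlenbeck process, does so too. Appendix B removes the truncation and completes the proof of part 2.

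### C. Explicit dynamics

Take $q=1/4$ and $s=0$. Following Ref. [8], we linearize Eq. (12) by setting $\psi=J^{-1/4}$. This gives

$$
\ddot\psi=\tfrac5{16}\Big(\int R^2J\Big)\psi,\qquad \psi(0)=1,\quad\dot\psi(0)=\rho_0/4 .
$$

The coefficient does not depend on $\alpha$. With $b=\rho_0-\min\rho_0$, we may therefore write $\psi=c(t)\,[\delta(t)+b(\alpha)]$ for $t>0$.

The functions $c\delta$ and $c$ solve the same linear equation, and their Wronskian gives $-c^2\dot\delta=1/4$. The constraint $\int J=1$ gives $c^4=I_4$, where $I_n(\delta)=\int(\delta+b)^{-n}d\alpha$. Using $R=-\dot J/J$, we obtain

$$
J=\frac{(\delta+b)^{-4}}{I_4},\qquad
R=\frac1{\sqrt{I_4}}\left(\frac{I_5}{I_4}-\frac1{\delta+b}\right),\qquad
t=4\int_\delta^\infty\!\sqrt{I_4(\delta')}\,d\delta' . \tag{14}
$$

The solution exists as long as $\delta>0$. As $\delta$ decreases, an ever smaller neighborhood of the initial density minimum is stretched over the ring.

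Place that minimum at $\alpha=0$. By Lévy's modulus of continuity [13], almost surely $b(\alpha)\le C\sqrt{|\alpha|\ln(1/|\alpha|)}$ for small $|\alpha|$. So $b\le C'\delta$ on $|\alpha|\le\delta^2/\ln(1/\delta)$, and for small $\delta$

$$
\sqrt{I_4(\delta)}\ \ge\ \frac{C''}{\delta\sqrt{\ln(1/\delta)}} .
$$

This is not integrable at $\delta=0$, so the lifetime is infinite.

By part 1, the stationary solutions of part 2 converge to this flow on every finite time interval. They have law $\mathsf P$ at each time, so the flow preserves $\mathsf P$. Ergodicity is proved in Appendix C.

### D. Exponents and amplitudes

The limit process contains no parameter, and is therefore a fixed point of the rescaling (9). We define its exponents by finite-size scaling: $\rho\sim L^\chi$, $t\sim L^z$, and the response function scales as $L^{\chi+\tilde\chi}$.

The first two follow from Eq. (9). For the third, let $C_k(t)=\langle\rho_k(t)\rho_{-k}(0)\rangle$. Gaussian integration by parts in $\rho_0$ shows that the mean response of mode $k$ to a small initial kick is $k^2C_k(t)$, as in Ref. [14]. This is of order one, so the real-space response scales as $1/L$. Hence

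$$
\chi=\tfrac12,\qquad z=-\tfrac12,\qquad\tilde\chi=-\tfrac32 . \tag{15}
$$

These values satisfy the Galilean identity $z+\chi=0$ [3,4]. The dynamic exponent is negative because the chemical field responds instantaneously: a larger ring has larger density fluctuations, which strain it faster. For a real colony, Eq. (1) requires $\rho_L\ll C_0$, so this regime applies when

$$
(D^3\tau/g^2\mathcal D_0)^{1/5}\ll L\ll D\tau C_0^2/\mathcal D_0 .
$$

Universal amplitudes follow as well. By Eq. (14), the point with $b=0$ is always the density minimum and the point of largest stretching. Thus $\ln\max J=-\int_0^t\min\rho\,dt'$. For a Brownian bridge, $-\min$ exceeds $a$ with probability $e^{-2a^2}$, and the spatial mean has zero expectation. Ergodicity then gives, almost surely,

$$
\lim_{t\to\infty}\frac1t\ln\max_\alpha J=\int_0^\infty e^{-2a^2}da=\sqrt{\frac\pi8} \tag{16}
$$

in units of $1/t_L$. The initial decay of the correlation function is (Appendix D)

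$$
k^2C_k(t)=1-\tfrac12\Omega_k^2t^2+o(t^2),\qquad \Omega_k^2=\frac{k^2}{720}+\frac5{48}-\frac{15}{4k^2}. \tag{17}
$$

### E. Perturbations of the fixed point

Part 1 of Result 2 also determines how the other couplings act on the time scale $t_L$.

**The mass is irrelevant.** At fixed $\sigma$ we have $s\propto L^{-1/2}$, and the limit is unchanged. If instead $s$ is held fixed, the limit is $e^{-st}\rho\big((1-e^{-st})/s,\,x\big)$, with $\rho$ the massless solution. The RG eigenvalue of $\sigma$ is therefore $-1/2$.

**The ratio $\lambda/g$ is marginal.** The parameter $q$ does not depend on $L$, and it does affect the limit. To see this, note that at fixed $t$ both $R$ and $J$ are smooth functions of the value $\rho_0(\alpha)$. For $s=0$, Eq. (12) gives

$$
\frac{\partial R}{\partial\rho_0}=J^{2q},\qquad \frac{\partial\ln J}{\partial\rho_0}=-\int_0^tJ^{2q}dt'<0 .
$$

Density increments are multiplied by $J^{2q}$ and distances by $J$. The constant in Lévy's modulus is thus multiplied locally by $J^{2q-1/2}$. Since $J$ is not uniform, $\mathsf P$ is preserved only at $q=1/4$.

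The extrapolated one-loop fixed point of Ref. [4] that was found to be stable for $d<2$ lies on the line $\lambda=\frac56\mu_1=5\mu_2$. There $\lambda/g=5/4$. In $d=1$ it therefore corresponds to a genuine fixed point, although the direction $\lambda/g$ is marginal and not attractive.

## V. Conclusion

Near six dimensions, the runaway of the chemotactic model with growth persists at every loop order. This follows from two symmetry-protected planes and the monotonicity of $\lambda^6/|\mu_1-2\mu_2|^5$, and it excludes the first alternative raised in Ref. [4].

The second alternative is realized in one dimension. There the Langevin equation has a fixed point at infinite coupling, with nonzero growth, an exact stationary state and explicit dynamics. It is reached on large scales, in contrast with the inviscid fixed point of the KPZ equation, which is repulsive in the infrared [15].

Two questions remain open. Our construction uses a conservation law special to $d=1$, and does not decide whether a strong-coupling fixed point exists for $2\le d<6$. In $d=1$, we have obtained the scaling limit from a given profile for all couplings with $g\ne0$, but the stationary state only for $\sigma=0$ and $\lambda/g=5/4$.

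## Appendix A: The limit of large rings

For $\nu>0$, the bound $\|e^{\nu t\partial_x^2}\partial_xf\|_\infty\le C(\nu t)^{-1/2}\|f\|_\infty$ and a contraction argument give a unique continuous solution $\rho^\nu$ of Eq. (10). It extends for as long as it stays bounded. We write $F(\rho)=-q\rho^2-s\rho+(1+q)\int\rho^2$, and denote by $\theta_h$ a smooth mollifier of width $h$.

**1. Uniqueness at $\nu=0$.** Let $\rho$ be a continuous weak solution. Then $u$ is $C^1$ in $x$, and its flow $X$ has a Jacobian obeying $\dot J=-\rho(t,X)J$. Mollifying as in Ref. [16] gives

$$
(\partial_t+u\partial_x)(\theta_h*\rho)=\theta_h*F+e_h,\qquad
e_h=\int\theta_h'(y)\,[u(x)-u(x-y)]\,\rho(x-y)\,dy-\theta_h*\rho^2 .
$$

Since $\int y\,\theta_h'\,dy=-1$ and $u_x=-\rho$ is continuous, $e_h\to0$ uniformly. So $R=\rho(t,X)$ and $J$ solve Eq. (12), which determines $\rho$.

**2. The noise vanishes uniformly.** Choose $M$ so that the solution of Eq. (12) satisfies $|R|\le M-1$ on $[0,T]$. Let $T_\nu$ be the first time at which $\|\rho^\nu\|_\infty=M$, or $T$ if there is none before $T$. Up to that time $|u|,|u_x|\le M$. Split $\rho^\nu=Y+Z$, where

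$$
\begin{aligned}
\partial_tY+uY_x&=\nu Y_{xx}+F(\rho^\nu), & Y(0)&=\rho_0,\\
\partial_tZ+uZ_x&=\nu Z_{xx}+\sqrt{2\nu}\,\xi, & Z(0)&=0 .
\end{aligned}
$$

Let $Z_j=\Delta_jZ$, $j\ge-1$, be the Littlewood–Paley blocks, and define

$$
\mathcal N=\sum_j2^{4j/3}\|Z_j\|_8^8 .
$$

This is the eighth power of the $B^{1/6}_{8,8}$ norm. It is finite because $Z$ is Hölder continuous of any order below $1/2$. Since $1/6>1/8$, we have $\|Z\|_\infty^8\le C\mathcal N$.

We use two standard estimates, in periodic form [17]. The first is

$$
-\int Z_j^7\,\partial_x^2Z_j\ge c\,4^j\|Z_j\|_8^8\qquad(j\ge0).
$$

The second bounds the commutators $r_j=u\,\partial_xZ_j-\Delta_j(uZ_x)$:

$$
\sum_j2^{4j/3}\|r_j\|_8^8\le C\|u_x\|_\infty^8\,\mathcal N .
$$

The noise in block $j$ has pointwise variance rate at most $C\nu2^j$. With $a_j=\|Z_j\|_8$, Itô's formula gives

$$
d(a_j^8)\le\left[Ca_j^8-c\nu4^ja_j^8+8a_j^7\|r_j\|_8+C\nu2^ja_j^6\right]dt+d\mathcal M_j ,
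$$

where $\mathcal M_j$ is a local martingale. Young's inequality bounds the last term in brackets by

$$
(1+c\nu4^j)\,a_j^8+C(\nu2^j)^4(1+\nu4^j)^{-3}.
$$

We sum over $j$ with weights $2^{4j/3}$, and apply Hölder's inequality to the commutator term. The source terms add up to $O(\nu^{4/3})$, so

$$
d\mathcal N\le C(\mathcal N+\nu^{4/3})\,dt+d\mathcal M .
$$

Thus $e^{-Ct}(\mathcal N+\nu^{4/3})$, stopped at $T_\nu$, is a positive supermartingale. Its maximal inequality shows that $\sup_{t\le T_\nu}\|Z\|_\infty\to0$ in probability.

**3. Compactness.** For a fixed realization of $u$, the Feynman–Kac formula expresses $Y$ as the average of $\rho_0+\int F\,dt$ along backward diffusions with drift $-u$. Two such paths driven by the same auxiliary Brownian motion separate at a rate at most $M$. Define

$$
m(t)=\sup\{|Y(t,x)-Y(t,y)|:\ |x-y|\le he^{-Mt}\}.
$$

Then $m(t)\le m(0)+C\int_0^t(m+\|Z\|_\infty)\,dt'$. Grönwall's lemma gives

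$$
m(t)\le C\big[m(0)+\sup\|Z\|_\infty\big],
$$

and $m(0)\to0$ as $h\to0$. Moreover, the equation for $Y$ shows that $\theta_h*Y$ is Lipschitz in time, uniformly in $\nu\le1$.

From any sequence $\nu\to0$, extract a subsequence along which $Z\to0$ almost surely. For each realization, the stopped functions $Y$ are then bounded and asymptotically equicontinuous. Every uniform limit is a continuous weak solution of the inviscid equation up to the limiting stopping time. By step 1 it is the solution of Eq. (12). Since that solution is bounded by $M-1$, we have $T_\nu=T$ eventually. This proves part 1 of Result 2. ∎

## Appendix B: Removing the truncation

Let $q=1/4$, $s=0$, and fix $\nu>0$. The truncated process $\rho^N$ does not explode, because the Itô drift of $\int\rho_x^2$ is bounded above. By Sec. IV B, the truncated Gaussian measure is stationary for it.

In this state, spatial increments are Gaussian with variance at most $|x-y|$, and all moments of $\int\rho^2$ are bounded uniformly in $N$. Testing the equation against $\theta_h$ gives, for each $n<\infty$ and uniformly in $N$,

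$$
\big\langle|\rho^N(t,x)-\rho^N(t',x)|^n\big\rangle^{1/n}\le C_n\left(h^{1/2}+|t-t'|\,h^{-2}+|t-t'|^{1/2}h^{-1/2}\right).
$$

The three terms come from the mollification error, the drift and the noise. Choosing $h=|t-t'|^{2/5}$ yields the bound $C_n|t-t'|^{1/5}$.

By Kolmogorov's criterion, the processes are tight in the uniform topology on every finite time interval. Any limit, taken jointly with the noise, is a continuous weak solution of Eq. (10) with law $\mathsf P$ at each time. By uniqueness it is the solution $\rho^\nu$ started from $\mathsf P$, which is therefore global and stationary. ∎

## Appendix C: Ergodicity

Let $\mathcal O$ be a bounded, Lipschitz, translation-invariant function of the profile. By Birkhoff's theorem, its time average $\mathcal O^*(b)$ along the flow (14) exists almost surely. It suffices to show that $\mathcal O^*$ is constant.

Place the almost surely unique zero of $b$ at $\alpha=0$, and fix $0<h<1/4$. Let $b'$ equal $b$ on $[-h,h]$ and interpolate linearly on the remaining arc. We compare the profiles $\rho_\delta$ and $\rho'_\delta$ generated by $b$ and $b'$ at equal $\delta$, each with its minimum at the origin.

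As $\delta\to0$, we have $I_4\to\infty$ and $I_4'-I_4=O(1)$. The two clocks therefore satisfy $dt'/dt\to1$. In both profiles the arc outside $[-h,h]$ occupies a length $O(1/I_4)$, and on it the nonconstant part of $R$ is $O(I_4^{-1/2})$. Equation (14) then gives

$$
\rho'_\delta=(1+o(1))\,\rho_\delta\circ\vartheta_\delta+\text{const}+o(1),
$$

where the homeomorphisms $\vartheta_\delta$ of the ring tend uniformly to the identity.

Both profiles have zero mean. Hence $\|\rho'_\delta-\rho_\delta\|_\infty\to0$ along those $\delta$ for which the Hölder norm $\|\rho_\delta\|_{C^{1/4}}$ is at most a given $K$. This norm is integrable under $\mathsf P$, so by Birkhoff's theorem the other values of $\delta$ occupy a fraction $O(1/K)$ of the time. Letting $K\to\infty$ gives $\mathcal O^*(b)=\mathcal O^*(b')$.

Since $h$ is arbitrary, $\mathcal O^*$ depends almost surely only on the germ of $b$ at $0$. By Vervaat's theorem [18], $b$ is a normalized Brownian excursion wrapped around the ring. Near its two ends, its law is absolutely continuous with respect to that of two independent three-dimensional Bessel processes started at $0$ [13]. Blumenthal's zero–one law makes the germ trivial, so $\mathcal O^*$ is constant. ∎

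## Appendix D: Initial decay of correlations

The limit process is stationary and obeys

$$
\dot\rho_k=B_k=\sum_{k_1+k_2=k}\left(\frac{k^2}{2k_1k_2}-\frac54\right)\rho_{k_1}\rho_{k_2}.
$$

It is therefore mean-square differentiable, and $\Omega_k^2=k^2\langle|B_k|^2\rangle$. Put $k=2\pi n$ and $y_m=1/m+1/(n-m)$. Wick's theorem gives

$$
\Omega_k^2=\frac1{2\pi^2}\sum_{m\ne0,n}y_m^2\left(\frac{ny_m}2-\frac54\right)^2 .
$$

Partial fractions yield

$$
\sum y_m^2=\frac{2\pi^2}3-\frac6{n^2},\qquad
\sum y_m^3=\frac{2\pi^2}n-\frac{20}{n^3},\qquad
\sum y_m^4=\frac{2\pi^4}{45}+\frac{20\pi^2}{3n^2}-\frac{70}{n^4},
$$

and Eq. (17) follows.

## References

[1] E. F. Keller and L. A. Segel, J. Theor. Biol. **30**, 225 (1971).

[2] A. Gelimson and R. Golestanian, Phys. Rev. Lett. **114**, 028101 (2015).

[3] S. Mahdisoltani, R. Ben Alì Zinati, C. Duclut, A. Gambassi, and R. Golestanian, Phys. Rev. Research **3**, 013100 (2021).

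[4] R. Ben Alì Zinati, C. Duclut, S. Mahdisoltani, A. Gambassi, and R. Golestanian, *Stochastic dynamics of chemotactic colonies with logistic growth*, arXiv:2111.08508.

[5] J. van der Kolk, F. Raßhofer, R. Swiderski, A. Haldar, A. Basu, and E. Frey, Phys. Rev. Lett. **131**, 088201 (2023).

[6] P. Jentsch and C. F. Lee, arXiv:2607.02318, Sec. 4.7.

[7] H. Okamoto and J. Zhu, Taiwanese J. Math. **4**, 65 (2000). The conservation law (13) is a case of the known ones for this equation; see H. Okamoto, J. Math. Fluid Mech. **11**, 46 (2009).

[8] A. Sarria and R. Saxton, J. Math. Fluid Mech. **15**, 493 (2013); arXiv:1306.4437.

[9] D. A. Huse, C. L. Henley, and D. S. Fisher, Phys. Rev. Lett. **55**, 2924 (1985).

[10] S. Albeverio and A.-B. Cruzeiro, Commun. Math. Phys. **129**, 431 (1990).

[11] S. B. Kuksin, J. Stat. Phys. **115**, 469 (2004).

[12] D. E. Khmelnitskii, Sov. Phys. JETP **41**, 981 (1975).

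[13] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999).

[14] R. H. Kraichnan, Phys. Rev. **113**, 1181 (1959).

[15] C. Fontaine, F. Vercesi, M. Brachet, and L. Canet, Phys. Rev. Lett. **131**, 247101 (2023).

[16] R. J. DiPerna and P.-L. Lions, Invent. Math. **98**, 511 (1989).

[17] H. Bahouri, J.-Y. Chemin, and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations* (Springer, 2011), Chap. 2.

[18] W. Vervaat, Ann. Probab. **7**, 143 (1979).
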